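\documentclass[11pt,a4paper]{article}
\usepackage[vmargin=24mm,hmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\centerline{\Large\bf A short proof of global strong solvability for the}
\smallskip
\centerline{\Large\bf 2D barotropic compressible Navier--Stokes equations}
\smallskip
\centerline{\Large\bf with linear bulk viscosity}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
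\bigskip

{\bf Abstract:}~~%
Li, Liang and Ye recently proved that the compressible Navier--Stokes
equations in the plane, with pressure $\rho^\gamma$, $\gamma>1$, bulk
viscosity $\lambda(\rho)=\rho$ and vacuum at infinity, have a unique global
strong solution for data of any size. We give a shorter and more elementary
proof of their theorem. One test function shows that the mass and the energy
control the space-time integral of $\rho^{2\gamma-1}$. The upper bound for the
density then follows from a single differential inequality of Osgood type.
No energy decay, higher density moments, Trudinger inequality, Hardy--BMO
estimates or dyadic density levels are needed. The proof also shows that,
after any positive time, the density is bounded in terms of the mass and the
initial energy alone.

\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76N10.

\vskip .3in

\section{Introduction and main results}

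The subject of this paper is the system
\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\Div(\rho u)=0,\\[1mm]
 (\rho u)_t+\Div(\rho u\otimes u)+\nabla P
   =\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\Div u\bigr)
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u=(u_1,u_2)$ of a barotropic
viscous gas in $\R^2$. The constitutive laws are
\[
 P=\rho^\gamma,\quad \gamma>1,\qquad \mu=\text{const}>0,\qquad
 \lambda(\rho)=\rho .
\]
The far field is vacuum, and the initial conditions are
\begin{equation}\label{eq:data}
 \rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0 .
\end{equation}

When both viscosities are constant, the classical results give global smooth
solutions near equilibrium \cite{MN} or for small energy \cite{HLX}, and
global weak solutions for large data \cite{Lions,FNP}. Vaigant and Kazhikhov
\cite{VK} discovered that in two dimensions a bulk viscosity
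$\lambda=\rho^\beta$ with $\beta>3$ prevents blowup for large data. Jiu, Wang
and Xin \cite{JWX} admitted vacuum. Huang and Li lowered the threshold to
$\beta>4/3$ on the torus \cite{HL16} and, using the local theory of Li and
Liang \cite{LL}, in the plane \cite{HL22}. Fan, Jiang, Li and L\"u
\cite{FJLL,FJLL2} reached all $\beta>1$, and also
$\lambda=\rho\log^\alpha(e+\rho)$ with $\alpha>1/2$.

The linear law was settled in two papers of November 2026. Li, Liang and Ye
\cite{LLY} treat the plane. They first prove that the energy decays. With a
weighted Trudinger inequality and a Riesz commutator they then bound every
$L^p$ norm of the density by a small power of its maximum. Finally they
estimate the dissipation needed to cross each dyadic density level. Fan, Huang
and Lei \cite{FHL} treat the torus. They use a double commutator estimate,
which controls the pressure when $\gamma\le2$. For $\gamma>2$ they add a
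correction to the energy and split the time interval into two sets.

Our aim is to prove the theorem of \cite{LLY} by a direct argument that is the
same for all $\gamma>1$.

\begin{definition}[Strong solution]
A pair $(\rho,u)$ with $\rho\ge0$ is a \emph{strong solution} on $[0,T]$ if
the derivatives occurring in \eqref{eq:system} are locally integrable,
\eqref{eq:system} holds almost everywhere in $\R^2\times(0,T)$, and
\eqref{eq:data} holds in the sense of distributions.
\end{definition}

Integrals and function spaces are over $\R^2$ unless another set is indicated.
We write $\|\cdot\|_p$ for the $L^p$ norm, $B_N=\{|x|<N\}$,
$\nabla^\perp=(\partial_2,-\partial_1)$ and $\curl v=\nabla^\perp\cdot v$. The
material derivative is $\dot f=D_tf=f_t+u\cdot\nabla f$.

\begin{theorem}[Global strong solution; {\cite[Theorem 1.1]{LLY}}]\label{th:main}
Fix $\gamma>1$, $q>2$, $a\in(1,2)$, $\eta_0>0$, and put
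$\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. Assume that
\begin{equation}\label{eq:hyp}
 \rho_0\ge0,\quad M=\int\rho_0\dd>0,\quad
 \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad
 \nabla u_0,\ \sqrt{\rho_0}\,u_0\in L^2 .
\end{equation}
Then \eqref{eq:system}--\eqref{eq:data} has exactly one global strong solution
such that, for every $T>0$,
\begin{equation}\label{eq:class}
\begin{aligned}
 &\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
 \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
 &\sqrt\rho\,u,\ \nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t
       \in L^\infty(0,T;L^2),\\
 &\nabla u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\qquad
 \sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),\\
 &\sqrt\rho\,u_t,\ \sqrt t\,\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t
       \in L^2(0,T;L^2).
\end{aligned}
\end{equation}
For some radius $N$ determined by $T$ and the data, this solution satisfies
\begin{equation}\label{eq:ball}
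 \inf_{0\le t\le T}\int_{B_N}\rho(x,t)\dd\ge\frac M4 .
\end{equation}
\end{theorem}

Our proof also gives
\[
 \|\rho(t)\|_\infty\le\exp\exp(C+C/t)\qquad\text{for all }t>0,
\]
where $C$ depends only on $\mu$, $\gamma$, $M$ and the initial energy. A
time-independent density bound is already contained in \cite{LLY}, with a
constant that depends on stronger norms of the data.

\bigskip
\textbf{Methodology.}
Let $h=2\mu+\rho$. We combine the effective viscous flux $G=h\Div u-P$ and the
vorticity $\omega=\curl u$ into the vector $F=(G,\mu\omega)$, and follow the
quantities
\begin{equation}\label{eq:quantities}
\begin{gathered}
 R(t)=e+\|\rho(t)\|_\infty,\qquad
 H(t)^2=e+\int\Bigl(\mu\omega^2+\frac{G^2+P^2}{h}\Bigr)\dd,\\
 B(t)=\|\sqrt\rho\,\dot u\|_2,\qquad W(t)=\|\nabla\dot u\|_2 .
\end{gathered}
\end{equation}

The first observation is that $H^2$ is integrable in time for every
$\gamma>1$, with a bound that does not involve $R$. To see this we test the
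momentum equation with $\nabla\Delta^{-1}(P/h)$. In the inertial term we
estimate one velocity factor by the kinetic energy and the other by the
dissipation. The remaining density factors then form exactly
$(\int\rho^{2\gamma-1}\dd)^{1/2}$, which the pressure term absorbs. This
replaces all the decay and moment estimates of \cite{LLY}, and removes the
distinction between $\gamma\le2$ and $\gamma>2$ made in \cite{FHL}.

The second observation is that the cubic terms in $(H^2)'$ need no
interpolation. The norm $\|F\|_\infty$ has to be estimated in any case, since
it drives the density, and it controls those terms directly:
\[
 R'\le\|F\|_\infty+C,\qquad (\log H^2)'+2B^2/H^2\le C\|F\|_\infty .
\]
Up to a small remainder containing $W$, one has
$\|F\|_\infty\le C\sqrt{R\log R}\,B$. Apart from this remainder, the sum
$U=R+\log H^2$ therefore satisfies $U'\le CH^2U\log U$. The remainder is
absorbed by passing to $Y=U^{2\gamma+3}+\log(e+B^2)$, and we obtain
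\[
 Y'\le CH^2\,Y\log Y .
\]
Since $H^2$ is integrable, $Y$ cannot blow up.

Several ingredients are borrowed. Test functions of the form
$\nabla\Delta^{-1}g(\rho)$ go back to Lions \cite{Lions}, and $2\gamma-1$ is
the limiting exponent of his pressure estimate in two dimensions. They are
used in \cite{LLY} with $g=P/(h+P)$ and $g=P$. Estimating a transport
commutator through its gradient, as in \eqref{eq:phidot} below, is done in
\cite{FJLL2}. The logarithmic form of the flux energy estimate is from
\cite{HL16}. The functional $H^2$ appears in \cite{FHL} for $\gamma\le2$, and
that paper also bounds the density through $\log\log R$. The estimate for
$\dot u$ is Hoff's \cite{Hoff}. The idea of using it at the cost of only a
logarithm of $R$ is due to \cite{FJLL}, and Lemma~\ref{lem:flux} is a variant
of the potential interpolation inequality of that paper. The continuation
argument follows \cite{HLX,HL22}. Apart from local existence and classical
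inequalities, everything that we use is proved below.

Section~\ref{sec:prelim} collects the basic identities. The a priori estimates
are derived in Section~\ref{sec:apriori} and combined in
Section~\ref{sec:density}. Section~\ref{sec:proof} contains the continuation
argument, and Appendix~\ref{sec:hoff} proves Hoff's estimate in the class
\eqref{eq:class}.

\section{Preliminaries}\label{sec:prelim}

We start from the local theory of Li and Liang
\cite[Theorem 1.1 and Proposition 3.1]{LL}.

\begin{lemma}[Local existence]\label{lem:local}
Assume \eqref{eq:hyp}. There is $T_0>0$ such that, for $0<T\le T_0$, problem
\eqref{eq:system}--\eqref{eq:data} has a unique strong solution on $[0,T]$ in
the class \eqref{eq:class}. The time $T_0$ depends only on
$\mu,\gamma,q,a,\eta_0,M$ and on an upper bound for the norms in
\eqref{eq:hyp}.
\end{lemma}

In \cite{LL} the time $T_0$ also depends on the radius of a disc containing
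half of the mass. By Chebyshev's inequality, that radius is controlled by $M$
and $\|\bar x^a\rho_0\|_1$.

For a vector field $v$ on $\R^2$, put
\[
 \cL v=(\Div v,\curl v).
\]
If $\nabla v\in L^2$, then $\|\nabla v\|_2=\|\cL v\|_2$. The next lemma lists,
in this order, the Calder\'on--Zygmund inequality with a power weight
\cite{Stein57}, the Hardy--Littlewood--Sobolev inequality \cite{Stein70}, and
the Beale--Kato--Majda inequality \cite{BKM} in the form stated in
\cite[Section 2]{HL22}.

\begin{lemma}\label{lem:classical}
If $\nabla v\in L^p$, $2\le p<\infty$, and $\alpha\in\{0,\frac12\}$, then
\begin{equation}\label{eq:CZ}
 \bigl\||x|^\alpha\nabla v\bigr\|_p\le C_p\bigl\||x|^\alpha\cL v\bigr\|_p .
\end{equation}
If $v\in L^p$, $2<p<\infty$, then
\begin{equation}\label{eq:HLS}
 \|v\|_p\le C_p\|\cL v\|_{r},\qquad \frac1r=\frac12+\frac1p .
\end{equation}
If $\nabla v\in L^2\cap W^{1,q}$, $2<q<\infty$, then
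\begin{equation}\label{eq:BKM}
 \|\nabla v\|_\infty\le
 C_q\|\cL v\|_\infty\log(e+\|\nabla^2v\|_q)+C_q(1+\|\nabla v\|_2).
\end{equation}
\end{lemma}

The following Poincar\'e inequality is of the kind used in \cite{LL,HL22}. We
need it for the continuation argument.

\begin{lemma}\label{lem:poincare}
Let $0\le\rho\le K$, $\int\rho\dd=M>0$, $\int(1+|x|)\rho\dd\le K$ and
$2\le p<\infty$. If $v\in H^1_{\rm loc}$ has mean $\bar v$ over $B_1$, then
\[
 |\bar v|+\|\rho^{1/p}v\|_p\le
 C(p,K,M)\bigl(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2\bigr).
\]
\end{lemma}

\begin{proof}
The means of $v$ over $B_{2^j}$ and $B_{2^{j+1}}$ differ by at most
$C\|\nabla v\|_2$. Hence the Poincar\'e--Sobolev inequality gives
$\int_{B_{2^j}}|v-\bar v|^{4p}\dd\le C4^j(1+j)^{4p}\|\nabla v\|_2^{4p}$ for
$j\ge0$. By H\"older's inequality and summation over $j$,
\[
 \int\rho|v-\bar v|^p\dd\le
 \Bigl(\int(1+|x|)\rho\dd\Bigr)^{3/4}
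 \Bigl(\int\frac{\rho|v-\bar v|^{4p}}{(1+|x|)^3}\dd\Bigr)^{1/4}
 \le C\|\nabla v\|_2^p .
\]
The case $p=2$ gives
$\sqrt M|\bar v|\le\|\sqrt\rho\,v\|_2+C\|\nabla v\|_2$, and the lemma follows.
\end{proof}

From now on $(\rho,u)$ is the solution of Lemma~\ref{lem:local}, extended to
the maximal interval $[0,T^*)$ such that \eqref{eq:class} holds for all
$T<T^*$. Relations involving derivatives of $u$ are understood for almost
every $t$. Besides \eqref{eq:quantities}, we use
\[
 E=\int\Bigl(\frac{\rho|u|^2}2+\frac P{\gamma-1}\Bigr)\dd,\qquad
 D=\int\bigl(\mu\omega^2+h(\Div u)^2\bigr)\dd,\qquad
 \Pi=\int\frac{P^2}h\dd .
\]
Since $h\Div u=G+P$ and $2\mu\le h\le CR$,
\begin{equation}\label{eq:compare}
 \mu\|\nabla u\|_2^2\le D\le2H^2,\qquad
 H^2\le e+2D+3\Pi,\qquad
 \|F\|_2^2+\|P\|_2^2\le CRH^2 .
\end{equation}

The momentum equation reads
\begin{equation}\label{eq:momentum}
 \rho\dot u=\nabla G+\mu\nabla^\perp\omega=\cL F .
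\end{equation}
Its weak form is
\begin{equation}\label{eq:weak}
 \int\rho\dot u\cdot\varphi\dd=-\int F\cdot\cL\varphi\dd,\qquad
 \varphi\in V_t=\bigl\{\varphi\in H^1_{\rm loc}:
       \sqrt{\rho(t)}\,\varphi,\ \nabla\varphi\in L^2\bigr\}.
\end{equation}
Indeed, for bounded $\varphi$ a cutoff at radius $j$ produces an error of at
most $C\|\varphi\|_\infty\|F\|_{L^2(|x|>j)}$, which tends to zero. The general
case follows by truncating the components of $\varphi$.

We record two elliptic consequences of \eqref{eq:momentum}. First,
$\|\nabla F\|_2\le\sqrt R\,B$. Together with \eqref{eq:CZ},
\eqref{eq:compare} and Ladyzhenskaya's inequality
$\|F\|_4^2\le C\|F\|_2\|\nabla F\|_2$, this gives
\begin{equation}\label{eq:L4}
 \|\nabla u\|_4^4+\|F\|_4^4\le C\bigl(\|F\|_4^4+\|P\|_4^4\bigr)
 \le CR^{2\gamma+1}H^2(e+B^2).
\end{equation}
Second, $h\nabla\Div u=\nabla G+(\gamma\rho^{\gamma-1}-\Div u)\nabla\rho$.
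Applying \eqref{eq:CZ} to $\partial_ju$ and to $F$, we find for $p\in\{2,q\}$
and $\alpha\in\{0,\frac12\}$ that
\begin{equation}\label{eq:second}
 \bigl\||x|^\alpha\nabla^2u\bigr\|_p\le
 C\bigl\||x|^\alpha\rho\dot u\bigr\|_p
 +C\bigl(R^{\gamma-1}+\|\Div u\|_\infty\bigr)
   \bigl\||x|^\alpha\nabla\rho\bigr\|_p .
\end{equation}

The next lemma is only qualitative. It justifies our computations in the
class \eqref{eq:class}.

\begin{lemma}\label{lem:regularity}
Let $0<\tau<T<T^*$. Then $B\in L^2(0,T)\cap L^\infty(\tau,T)$, the function
$(1+|x|)^{-1/2}u$ is bounded on $\R^2\times(\tau,T)$, and $W\in L^2(\tau,T)$.
\end{lemma}

\begin{proof}
Here $C$ may depend on the norms in \eqref{eq:class}. Morrey's inequality
gives $|u|\le C(1+|x|)^{1/2}(1+\|\nabla u\|_4)$, and \eqref{eq:L4} gives
$\|\nabla u\|_4\le C(1+B^{1/2})$. Since $(1+|x|)\rho$ is bounded, $B$ is finite
for almost every $t$, and
\[
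 B\le\|\sqrt\rho\,u_t\|_2+\|\sqrt\rho\,u\|_\infty\|\nabla u\|_2
  \le\|\sqrt\rho\,u_t\|_2+C(1+B^{1/2}).
\]
This proves the first two assertions. Now \eqref{eq:second} shows that
$(1+|x|)^{1/2}\nabla^2u\in L^2(\tau,T;L^2)$. The last assertion follows from
$|\nabla\dot u|\le|\nabla u_t|+|u||\nabla^2u|+|\nabla u|^2$.
\end{proof}

As $u$ grows sublinearly, a cutoff argument gives the transport formula
\begin{equation}\label{eq:transport}
 \ddt\int f\dd=\int(\dot f+f\Div u)\dd
\end{equation}
whenever both integrands belong to $L^1(\R^2\times(\tau,T))$. Combining it
with \eqref{eq:weak} for $\varphi=u$, we recover the balance laws
\begin{equation}\label{eq:energy}
 \int\rho\dd=M,\qquad E(t)+\int_0^tD(s)\,\mathrm ds=E(0).
\end{equation}
The energy has no jump at $t=0$, because $B\in L^2(0,T)$ makes the velocity
along particle paths continuous with values in $L^2(\rho_0\dd)$.

Finally, the identity $\partial_j\dot v=D_t\partial_jv+\partial_ju\cdot\nabla v$
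gives
\begin{equation}\label{eq:commute}
 |\cL\dot v-D_t\cL v|\le C|\nabla u||\nabla v| .
\end{equation}
Take $v=u$, and use $\dot h=-\rho\Div u$ and
$\dot P=-\gamma P\Div u=\gamma(G-h\Div u)\Div u$. The result is
\begin{equation}\label{eq:Fdot}
 |\dot G-h\Div\dot u|\le C\bigl(h|\nabla u|+|G|\bigr)|\nabla u|,\qquad
 |\dot\omega-\curl\dot u|\le C|\nabla u|^2 .
\end{equation}

\section{The a priori estimates}\label{sec:apriori}

In this section and the next, the positive constants $C$ and $c$ depend only
on $\mu$, $\gamma$, $M$ and $E(0)$. We begin with the time integrability of
$H^2$.

\begin{lemma}\label{lem:pressure}
For $0<t_1<t_2<T^*$,
\begin{equation}\label{eq:integrable}
 \int_{t_1}^{t_2}H^2\dt\le C(1+t_2-t_1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:energy}, it is enough to estimate the
integral of $\Pi$. Put
\[
 g=\frac Ph,\qquad
 \phi=\nabla\Delta^{-1}g=\frac{x}{2\pi|x|^2}*g,\qquad
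 J=\int\rho u\cdot\phi\dd .
\]
Then $\cL\phi=(g,0)$, and
\begin{equation}\label{eq:g}
 0\le g\le\min\Bigl\{\rho^{\gamma-1},\frac{\rho^\gamma}{2\mu}\Bigr\},\qquad
 \dot g=-\Bigl(\gamma-\frac\rho h\Bigr)g\Div u .
\end{equation}

We first estimate $\dot\phi$. Let
\[
 p=2\gamma-1,\qquad n=\frac{p}{\gamma-1}>2,\qquad\text{so that}\quad
 \frac1{2p}+\frac1n=\frac12 .
\]
The field $\dot\phi$ belongs to $L^n$. For
$\phi_t=\nabla\Delta^{-1}(\dot g+g\Div u-\Div(gu))$ this holds because
$g\Div u\in L^{2n/(n+2)}$ and $gu\in L^n$. For $u\cdot\nabla\phi$ it follows
from Lemma~\ref{lem:regularity} and \eqref{eq:CZ}. By \eqref{eq:commute} and
\eqref{eq:g}, we have $|\cL\dot\phi|\le C|\nabla u||\nabla\phi|$. Hence
\eqref{eq:HLS} and \eqref{eq:CZ} give
\begin{equation}\label{eq:phidot}
 \|\dot\phi\|_n\le C\|\nabla u\|_2\|\nabla\phi\|_n
 \le C\sqrt D\,\|g\|_n\le C\sqrt D\,\|\rho\|_p^{\gamma-1}.
\end{equation}

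Now take $\varphi=\phi$ in \eqref{eq:weak}. Since $-Gg=P^2/h-P\Div u$, we
obtain with \eqref{eq:transport}
\[
 \Pi=J'+\int P\Div u\dd-\int\rho u\cdot\dot\phi\dd .
\]
The first integral is at most $\sqrt{D\Pi}$. For the second, we use
\eqref{eq:energy} and \eqref{eq:phidot}:
\[
 \Bigl|\int\rho u\cdot\dot\phi\dd\Bigr|
 \le\|\sqrt\rho\,u\|_2\,\|\rho\|_p^{1/2}\,\|\dot\phi\|_n
 \le C\sqrt D\,\|\rho\|_p^{p/2}\le C\sqrt{D(1+\Pi)} .
\]
The last step holds because $\rho^p\le\rho+(1+2\mu)P^2/h$. By Young's
inequality,
\begin{equation}\label{eq:Pi}
 \Pi\le2J'+C(1+D).
\end{equation}

It remains to bound $J$. Let $\gamma'=\gamma/(\gamma-1)$. By \eqref{eq:g} and
\eqref{eq:energy}, $g$ is bounded in $L^1\cap L^{\gamma'}$. So \eqref{eq:HLS}
gives
\[
 |J|\le\|\sqrt\rho\,u\|_2\,\|\rho\|_\gamma^{1/2}\,\|\phi\|_{2\gamma'}
 \le C\|g\|_1^{1/2}\|g\|_{\gamma'}^{1/2}\le C .
\]
Integrating \eqref{eq:Pi} proves the lemma.
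\end{proof}

Next come the differential inequalities for $R$, $H$ and $B$.

\begin{lemma}\label{lem:ode}
The functions $R$, $H^2$ and $B^2$ are locally absolutely continuous on
$(0,T^*)$, after modification on a null set. With $k=2\gamma+3$, they satisfy
\begin{align}
 R'+cR^\gamma&\le\|F\|_\infty+C,\label{eq:R}\\
 (H^2)'+2B^2&\le C\|F\|_\infty H^2,\label{eq:H}\\
 (B^2)'+\mu W^2&\le CR^kH^2(e+B^2).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla u\in L^1(0,T;L^\infty)$ for $T<T^*$, particle paths are well
defined. Along them,
\begin{equation}\label{eq:path}
 \dot\rho=-\rho\Div u=-\frac\rho h(G+P)
 \le\|F\|_\infty+C-c(e+\rho)^\gamma .
\end{equation}
The first equality shows that
$|R(t_2)-R(t_1)|\le\int_{t_1}^{t_2}\|\rho\Div u\|_\infty\dt$, so $R$ is
absolutely continuous. Let $t$ be a point of differentiability of $R$ and a
Lebesgue point of $\|F\|_\infty$. The function $\rho(\cdot,t)\in W^{1,q}$
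attains its maximum. If $X$ is the path that passes through a maximum point at
time $t$, then
\[
 R(t)-R(s)\le\rho(X(t),t)-\rho(X(s),s)\qquad(s<t).
\]
Divide by $t-s$, use \eqref{eq:path} and let $s\uparrow t$. This gives
\eqref{eq:R}.

By Lemma~\ref{lem:regularity} and \eqref{eq:Fdot}, the transport formula
applies to $H^2$, and yields
\[
\begin{aligned}
 (H^2)'={}&2\int\Bigl(\frac{G\dot G}h+\mu\omega\dot\omega\Bigr)\dd
 +\int\Bigl(\mu\omega^2+\Bigl(1+\frac\rho h\Bigr)\frac{G^2}h\Bigr)\Div u\dd\\
 &+\int\Bigl(2\gamma-1-\frac\rho h\Bigr)\frac{P^2}h\,(-\Div u)\dd .
\end{aligned}
\]
Taking $\varphi=\dot u$ in \eqref{eq:weak} gives
$\int F\cdot\cL\dot u\dd=-B^2$. So, by \eqref{eq:Fdot}, the first line of the
right-hand side differs from $-2B^2$ by at most
\[
 C\|F\|_\infty\int\Bigl(|\nabla u|^2+\frac{|G||\nabla u|}h\Bigr)\dd
 \le C\|F\|_\infty H^2 .
\]
In the second line, $0<2\gamma-1-\rho/h<2\gamma$ and
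$-\Div u=-(G+P)/h\le\|F\|_\infty/(2\mu)$. That line is therefore at most
$C\|F\|_\infty\Pi$, and \eqref{eq:H} follows.

Finally, Hoff's estimate, proved in Appendix~\ref{sec:hoff}, states that $B^2$
is locally absolutely continuous and
\begin{equation}\label{eq:hoff}
 (B^2)'+\mu W^2\le C\int\bigl(h^2|\nabla u|^4+|F|^2|\nabla u|^2\bigr)\dd .
\end{equation}
Inserting $h\le CR$ and \eqref{eq:L4} gives \eqref{eq:B}.
\end{proof}

The last estimate concerns $\|F\|_\infty$ at a fixed time.

\begin{lemma}\label{lem:flux}
For almost every $t\in(0,T^*)$ and every $K\ge e$,
\begin{equation}\label{eq:flux}
 \|F\|_\infty\le C\sqrt{R\log K}\,B+CR\sqrt{HW/K}.
\end{equation}
\end{lemma}

\begin{proof}
The field $F\in W^{1,q}$ is continuous. After a translation, it suffices to
estimate $F(0)$. Let $\bar F(s)$ be the mean of $F$ over the circle $|x|=s$.
Average the normal and the tangential component of \eqref{eq:momentum} over
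this circle. Tangential derivatives have mean zero, so $|\bar F'(s)|$ is at
most the mean of $\rho|\dot u|$. Hence
\[
 |F(0)|\le|\bar F(s)|+\frac1{2\pi}\int_{|x|<s}\frac{\rho|\dot u|}{|x|}\dd .
\]
Let $r>0$. Averaging over $s\in(0,Kr)$ with respect to $s\,\mathrm ds$ and
using \eqref{eq:compare}, we get
\begin{equation}\label{eq:potential}
 |F(0)|\le\frac{C\sqrt R\,H}{Kr}+\int_{|x|<Kr}\frac{\rho|\dot u|}{|x|}\dd .
\end{equation}
By the Cauchy--Schwarz inequality, the annulus $r<|x|<Kr$ contributes at most
$\sqrt{2\pi R\log K}\,B$ to the integral.

On the disc $\Omega=\{|x|<r\}$, let $v$ be the mean of $\dot u$ and let
$m=\int_\Omega\rho\dd$. The Poincar\'e--Sobolev inequality gives
\begin{gather*}
 \int_\Omega\frac{\rho|\dot u-v|}{|x|}\dd
 \le R\,\|\dot u-v\|_{L^4(\Omega)}\bigl\||x|^{-1}\bigr\|_{L^{4/3}(\Omega)}
 \le CRrW,\\
 \sqrt m\,|v|\le B+\sqrt R\,\|\dot u-v\|_{L^2(\Omega)}\le B+C\sqrt R\,rW .
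\end{gather*}
Splitting at $|x|=\sqrt{m/R}$ shows that
$\int_\Omega\rho|x|^{-1}\dd\le C\sqrt{Rm}$. So $\Omega$ contributes at most
$C\sqrt R\,B+CRrW$ to \eqref{eq:potential}. Altogether,
\[
 |F(0)|\le C\sqrt{R\log K}\,B+CR\Bigl(\frac H{Kr}+rW\Bigr).
\]
Taking the infimum over $r>0$ proves \eqref{eq:flux}.
\end{proof}

\section{Uniform upper bound for the density}\label{sec:density}

The equations are not used again in this section. We only combine the three
preceding lemmas.

\begin{proposition}\label{prop:density}
There is a constant $C$, depending only on $\mu,\gamma,M$ and $E(0)$, such that
\begin{equation}\label{eq:bound}
 R(t)+\log H(t)^2+\log\bigl(e+B(t)^2\bigr)\le\exp\exp(C+C/t),
 \qquad0<t<T^* .
\end{equation}
\end{proposition}

\begin{proof}
Recall that $k=2\gamma+3$, and set
\[
 U=R+\log H^2,\qquad Y=U^k+\log(e+B^2).
\]
Then $e\le R\le U$, and $Y$ dominates the left-hand side of \eqref{eq:bound}.
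Divide \eqref{eq:H} by $H^2$, add \eqref{eq:R}, and apply \eqref{eq:flux} with
$K=U(t)^{2k}$:
\[
 U'+cR^\gamma+\frac{2B^2}{H^2}
 \le C+C\sqrt{U\log U}\,B+CU^{1-k}\sqrt{HW}.
\]
By Young's inequality,
\[
 U'+cR^\gamma+\frac{B^2}{H^2}\le CH^2U\log U+CU^{1-k}\sqrt{HW}.
\]
Multiply this by $kU^{k-1}\ge2$, and add \eqref{eq:B} divided by $e+B^2$:
\[
 Y'+cU^{k-1}R^\gamma+\frac{2B^2}{H^2}+\frac{\mu W^2}{e+B^2}
 \le CH^2Y\log Y+C\sqrt{HW}.
\]
The last term satisfies
\[
 C\sqrt{HW}
 =C\Bigl(\frac{W^2}{e+B^2}\Bigr)^{1/4}\Bigl(\frac{e+B^2}{H^2}\Bigr)^{1/4}H
 \le\frac{\mu W^2}{e+B^2}+\frac{e+B^2}{H^2}+CH^2 .
\]
Therefore
\begin{equation}\label{eq:osgood}
 Y'+cU^{k-1}R^\gamma+\frac{B^2}{H^2}\le CH^2\,Y\log Y .
\end{equation}
In particular $(\log\log Y)'\le CH^2$. In view of Lemma~\ref{lem:pressure},
this already excludes blowup of $Y$ in finite time, which is all that
Theorem~\ref{th:main} requires.

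To get \eqref{eq:bound} we keep the damping terms. Let $\delta=(\gamma-1)/k$.
We have $U^\gamma\le C(R^\gamma+H^2)$ and
$\log^{1+\delta}(e+B^2)\le C(1+B)\le C(H^2+B^2/H^2)$. Hence
\[
 Y^{1+\delta}\le CU^{k-1}U^\gamma+C\log^{1+\delta}(e+B^2)
 \le C\Bigl(U^{k-1}R^\gamma+\frac{B^2}{H^2}+H^2Y\Bigr),
\]
and \eqref{eq:osgood} gives $Y'+cY^{1+\delta}\le CH^2Y\log Y$. Put
$z=\log\log Y>0$. Since $Y^\delta/\log Y\ge cz^2$, it follows that
$z'+cz^2\le CH^2$. So, for $0<s<t<T^*$,
\[
 \ddt\bigl[(t-s)^2z\bigr]\le2(t-s)z-c(t-s)^2z^2+C(t-s)^2H^2
 \le\frac1c+C(t-s)^2H^2 .
\]
If $t-s\le1$, integration and \eqref{eq:integrable} give
$z(t)\le C+C/(t-s)$. The choice $t-s=\frac12\min\{1,t\}$ proves
\eqref{eq:bound}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Suppose that $T^*<\infty$, and fix $\tau\in(0,T^*)$. We show that the norms in
\eqref{eq:hyp} stay bounded on $[\tau,T^*)$. Constants may now depend on
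$\tau$, $T^*$ and the data, but not on $t\in[\tau,T^*)$.

By Proposition~\ref{prop:density}, the functions $R$, $H$ and $B$ are bounded.
By \eqref{eq:compare} and \eqref{eq:energy}, so are $\|\nabla u\|_2$ and
$\|\sqrt\rho\,u\|_2$. From \eqref{eq:B}, and from \eqref{eq:flux} with $K=e$,
we get
\begin{equation}\label{eq:W}
 \int_\tau^{T^*}W^2\dt\le C,\qquad
 \|\cL u\|_\infty\le C(1+\|F\|_\infty)\le C(1+W)^{1/2}.
\end{equation}
Since $a<2$, we have $|\nabla\bar x^a|\le C\bar x^{a/2}$, and hence
\[
 \ddt\int\bar x^a\rho\dd=\int\rho u\cdot\nabla\bar x^a\dd
 \le C\Bigl(\int\bar x^a\rho\dd\Bigr)^{1/2}.
\]
Thus $\|\bar x^a\rho\|_1\le C$. Lemma~\ref{lem:poincare} now applies with a
uniform constant. It bounds the mean of $u$ over $B_1$, and it applies to
$\dot u$ as well. We conclude that
\begin{equation}\label{eq:growth}
 |u|\le C(1+|x|)(1+\|\nabla u\|_\infty),\qquad
 \|\rho\dot u\|_2+\|\rho\dot u\|_q\le C(1+W).
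\end{equation}
Let $p\in\{2,q\}$. Inserting \eqref{eq:W} and \eqref{eq:growth} first into
\eqref{eq:second} and then into \eqref{eq:BKM}, we find
\begin{equation}\label{eq:lipschitz}
 \|\nabla^2u\|_p\le C(1+W)(e+\|\nabla\rho\|_p),\qquad
 \|\nabla u\|_\infty\le C(1+W)\log(e+\|\nabla\rho\|_q).
\end{equation}

Let $w=1$ or $w=\bar x^a$. In both cases $|\nabla w|\le Cw/(1+|x|)$, so
\eqref{eq:growth} gives $|\dot w|\le C(1+\|\nabla u\|_\infty)w$. The mass
equation and its gradient then yield
\begin{align}
 |D_t(w\rho)|&\le C(1+\|\nabla u\|_\infty)\,w\rho,\label{eq:wrho}\\
 \ddt\|w\nabla\rho\|_p&\le C(1+\|\nabla u\|_\infty)\|w\nabla\rho\|_p
     +C\|w\rho\|_\infty\|\nabla^2u\|_p .\label{eq:wgrad}
\end{align}
First take $w=1$ and $p=q$. By \eqref{eq:lipschitz}, the function
$y=e+\|\nabla\rho\|_q$ satisfies $y'\le C(1+W)y\log y$. So $y$ is bounded, and
$\|\nabla u\|_\infty$ and $\|\nabla^2u\|_q$ are integrable on $(\tau,T^*)$.
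Next take $w=1$ and $p=2$. Gronwall's inequality bounds $\|\nabla\rho\|_2$, so
$\|\nabla^2u\|_2$ is integrable too. Finally take $w=\bar x^a$. Then
\eqref{eq:wrho} bounds $\|\bar x^a\rho\|_\infty$, and \eqref{eq:wgrad} bounds
$\|\bar x^a\nabla\rho\|_p$ for $p=2,q$. We have shown that
\[
 \|\bar x^a\rho\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla u\|_2
 +\|\sqrt\rho\,u\|_2\le C\qquad\text{on }[\tau,T^*).
\]

Lemma~\ref{lem:local} can therefore be applied at almost every time
$t_0\in(\tau,T^*)$, with a lifespan $T_0$ independent of $t_0$. Choose
$t_0>T^*-T_0$. By uniqueness, the new solution agrees with $(\rho,u)$ on
$[t_0,T^*)$. Because of this overlap, the two together form a solution in the
class \eqref{eq:class} on $[0,t_0+T_0]$. This contradicts the maximality of
$T^*$, so $T^*=\infty$.

Uniqueness follows by repeated use of Lemma~\ref{lem:local}. Lastly,
$\int_{|x|\ge N}\rho\dd\le N^{-a}\|\bar x^a\rho\|_1$, so \eqref{eq:class} and
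conservation of mass give \eqref{eq:ball} for large $N$. \qed

\appendix
\section{Proof of \eqref{eq:hoff}}\label{sec:hoff}

We differentiate the weak form \eqref{eq:weak} along the flow. This needs no
regularity beyond \eqref{eq:class} and Lemma~\ref{lem:regularity}.

Fix $0<\tau<T<T^*$, write $\rho_\tau=\rho(\cdot,\tau)$, and let $X(y,t)$ be
the flow of $u$ with $X(y,\tau)=y$. Since $\nabla u\in L^2(\tau,T;W^{1,q})$,
the maps $X(\cdot,t)$ are $C^1$ diffeomorphisms, with $\nabla X$ and
$(\nabla X)^{-1}$ bounded on $\R^2\times[\tau,T]$. Moreover,
$\rho(X,t)\det\nabla X=\rho_\tau$. Give $V_t$ the norm
$(\|\sqrt{\rho(t)}\,\varphi\|_2^2+\|\nabla\varphi\|_2^2)^{1/2}$, which makes
it a Hilbert space by Lemma~\ref{lem:poincare}. Composition with $X(\cdot,t)$
is then an isomorphism from $V_t$ onto $V_\tau$, uniformly in $t$. By
Lemma~\ref{lem:regularity}, the field $v(y,t)=\dot u(X(y,t),t)$ satisfies
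\[
 v\in L^2(\tau,T;V_\tau),\qquad B^2=\int\rho_\tau|v|^2\dy .
\]

Given $\zeta\in V_\tau$, define $\varphi$ by $\varphi(X(y,t),t)=\zeta(y)$. Then
$(\nabla\varphi)(X,t)=\nabla\zeta\,(\nabla X)^{-1}$, and so
$|D_t\cL\varphi|\le C|\nabla u||\nabla\varphi|$. By \eqref{eq:Fdot} we have
$\dot F\in L^2(\tau,T;L^2)$. We may thus write \eqref{eq:weak} in the variable
$y$ and differentiate it in time:
\begin{equation}\label{eq:lagrange}
\begin{aligned}
 \ddt\int\rho_\tau v\cdot\zeta\dy
 &=-\int\bigl((\dot F+F\Div u)\cdot\cL\varphi+F\cdot D_t\cL\varphi\bigr)\dd\\
 &=-\int\bigl(h\Div\dot u\,\Div\varphi+\mu\curl\dot u\,\curl\varphi
        +Q:\nabla\varphi\bigr)\dd .
\end{aligned}
\end{equation}
The matrix $Q$ does not depend on $\zeta$, and \eqref{eq:Fdot} gives
\[
 |Q|\le C(\mu,\gamma)\bigl(h|\nabla u|^2+|F||\nabla u|\bigr).
\]
By \eqref{eq:L4}, $Q\in L^\infty(\tau,T;L^2)$. Hence the right-hand side of
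\eqref{eq:lagrange} has the form $\langle\ell(t),\zeta\rangle$ with
$\ell\in L^2(\tau,T;V_\tau')$.

The weight $\rho_\tau$ does not depend on time. So the time mollifications
$v_\varepsilon$ and $\ell_\varepsilon$ satisfy
$\ddt\int\rho_\tau|v_\varepsilon|^2\dy
=2\langle\ell_\varepsilon,v_\varepsilon\rangle$. Letting $\varepsilon\to0$
gives $(B^2)'=2\langle\ell,v\rangle\in L^1(\tau,T)$ in the sense of
distributions. Thus $B^2$ is absolutely continuous, and
\[
 \frac12(B^2)'+\int\bigl(h(\Div\dot u)^2+\mu(\curl\dot u)^2\bigr)\dd
 =-\int Q:\nabla\dot u\dd\le\frac\mu2W^2+\frac1{2\mu}\|Q\|_2^2 .
\]
The integral on the left is at least $\mu W^2$. This proves \eqref{eq:hoff}.

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of
smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94
(1984), 61--66.

\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the
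two-dimensional compressible Navier--Stokes equations for large initial data,
arXiv:2611.29893 (2026).

\bibitem{FJLL} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and
large-time behavior for the two-dimensional compressible flow with general
bulk viscosity, arXiv:2611.20577 (2026).

\bibitem{FJLL2} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large
smooth solutions to the two-dimensional compressible Navier--Stokes system
with Navier-slip boundary conditions, arXiv:2611.20264 (2026).

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of
globally defined weak solutions to the Navier--Stokes equations,
\emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} 120 (1995), 215--254.

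\bibitem{HL16} X. Huang, J. Li, Existence and blowup behavior of global strong
solutions to the two-dimensional barotropic compressible Navier--Stokes system
with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016),
123--154.

\bibitem{HL22} X. Huang, J. Li, Global well-posedness of classical solutions
to the Cauchy problem of two-dimensional barotropic compressible
Navier--Stokes system with vacuum and large initial data, \emph{SIAM J. Math.
Anal.} 54 (2022), 3192--3214; arXiv:1207.3746.

\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical
solutions with large oscillations and vacuum to the three-dimensional
isentropic compressible Navier--Stokes equations, \emph{Comm. Pure Appl.
Math.} 65 (2012), 549--585.

\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Global well-posedness of 2D
compressible Navier--Stokes equations with large data and vacuum,
\emph{J. Math. Fluid Mech.} 16 (2014), 483--521.

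\bibitem{LL} J. Li, Z. Liang, On local classical solutions to the Cauchy
problem of the two-dimensional barotropic compressible Navier--Stokes
equations with vacuum, \emph{J. Math. Pures Appl.} 102 (2014), 640--671.
Statement numbers refer to arXiv:1306.4752.

\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, Global large-data strong solutions to
the 2D barotropic compressible Navier--Stokes equations with linear bulk
viscosity, arXiv:2611.29247 (2026).

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the
equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto
Univ.} 20 (1980), 67--104.

\bibitem{Stein57} E. M. Stein, Note on singular integrals, \emph{Proc. Amer.
Math. Soc.} 8 (1957), 250--254.

\bibitem{Stein70} E. M. Stein, \emph{Singular Integrals and Differentiability
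Properties of Functions}, Princeton University Press, 1970.

\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions
to the two-dimensional Navier--Stokes equations for a compressible viscous
fluid, \emph{Siberian Math. J.} 36 (1995), 1108--1141.

\end{thebibliography}

\end{document}
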